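# EXACT STEP-UP TESTS FOR ACTIVE EFFECTS IN ORTHOGONAL SATURATED DESIGNS

Claude

*Autonomous unpublished manuscript*

When at least $m$ effects in an orthogonal saturated design are zero, the $m$ smallest squared estimates can be coupled with an ordered null sample of size $m$ so that all ratios of order statistics are dominated at once. This gives the least favorable configuration for a class of rejection regions that is closed under unions and intersections. In particular, the step-up tests of Venter and Steel and of Langsrud and Næs, with fixed or sequential scaling, have maximal experimentwise error rate exactly $\alpha$, which is the inequality left open by Wu and Wang (2007). For sequential scaling we also bound the larger probability of naming any zero effect as active. It is at most $\alpha$ for small $\alpha$, and asymptotically at most $\alpha$ in large designs.

**1. Introduction.** Consider an experiment with $k+1$ runs and responses

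$$Y_i=\mu+\beta_1x_{i1}+\cdots+\beta_kx_{ik}+\varepsilon_i,\qquad i=1,\ldots,k+1,\tag{1}$$

where the errors are independent normal variables with mean zero and a common unknown variance. For an orthogonal design the least squares estimators are independent, and after a known rescaling $\hat\beta_j\sim N(\beta_j,\sigma^2)$. No degrees of freedom remain for error, so the smaller estimates have to serve as a yardstick for the larger ones. The procedures below are scale invariant, and we take $\sigma=1$. Write $Z_j=\hat\beta_j^2$, and let $X_1<\cdots<X_k$ be the ordered $Z_j$.

Let $N$ be the number of zero entries of $\boldsymbol\beta=(\beta_1,\ldots,\beta_k)$. Effect sparsity is the assumption that $N\ge\nu$ for a given integer $1\le\nu<k$. The hypotheses of interest are

$$H_{0,m}:N\ge m,\qquad \nu<m\le k.\tag{2}$$

A step-up procedure examines them in increasing order of $m$. If $\tau$ is the index of the first rejection, it rejects $H_{0,\tau},\ldots,H_{0,k}$ and declares the $k-\tau+1$ largest effects active. We put $\tau=k+1$ if there is no rejection. As in Wu and Wang [11], the *experimentwise error rate* is the probability $P_{\boldsymbol\beta}(\tau\le N)$ of rejecting a true hypothesis in (2). It is controlled *in the strong sense* if it is at most $\alpha$ for all $\boldsymbol\beta$.

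The usual statistics are

$$W_{n,i}=X_i/\bar X_n,\qquad \bar X_n=S_n/n,\qquad S_n=X_1+\cdots+X_n.\tag{3}$$

Given integers $1\le n_i<i$ and cutoff points $d_i$, the rejection region of $H_{0,m}$ is

$$R_m=\bigcup_{i=\nu+1}^m\{W_{n_i,i}>d_i\}.\tag{4}$$

The choice $n_i=\nu$ is called *fixed scaling*, and $n_i=i-1$ *sequential scaling*. Let $\boldsymbol\beta_m$ be the limiting configuration with $m$ zero and $k-m$ infinite effects. Under it, $X_1,\ldots,X_m$ form an ordered $\chi^2_1$ sample. Venter and Steel [9] and Langsrud and Næs [5] proposed to find the cutoff points successively from

$$P_{\boldsymbol\beta_m}(R_m)=\alpha,\qquad m=\nu+1,\ldots,k.\tag{5}$$

Their procedures have strong control if and only if, for each $m$,

$$P_{\boldsymbol\beta}(R_m)\le P_{\boldsymbol\beta_m}(R_m)\qquad\text{for all }\boldsymbol\beta\in H_{0,m}.\tag{6}$$

Methods for saturated designs include the half-normal plot of Daniel [1] and the pseudo standard error of Lenth [7]; see Hamada and Balakrishnan [4] for a survey. Voss and Wang [10] gave adaptive step-down tests with strong control. The work closest to ours is [11]. There $\boldsymbol\beta_m$ is shown to be least favorable for a region that compares one order statistic with those below it. The union (4) is then bounded by a sum of probabilities of such regions, which leads to more conservative cutoff points. Inequality (6) itself is left open in [11], Remark 1, for both scalings. Wu and Wang returned to the step-up test in a later note [12]. We have not been able to consult its text, and any case of (6) established there should be credited to it.

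We prove (6) for all $k$ and $\nu$, all scalings and all cutoff points. It is one consequence of a comparison between the whole vector $(X_1,\ldots,X_m)$ and a null sample, which holds well beyond the $\chi_1^2$ family. We also study an error rate that (6) does not control, the probability that the effects declared active include a zero effect.

Section 2 contains the coupling, and Section 3 describes the tests of a single $H_{0,m}$ that it validates. Section 4 gives the exact maximal error rate of a step-up procedure and shows that (5) always has a unique finite solution. Section 5 treats errors of identification. Extensions and an open question are in Section 6.

**2. Motivation and a general coupling inequality.** When the variance is known or independently estimated, a step-up rejection region is increasing in every $Z_j$, so infinite effects are least favorable; see [2, 6]. This argument fails for (4), because enlarging an effect may enlarge a denominator. The argument of [11] conditions on the order statistic in the numerator, but (4) has several numerators. We therefore use an ordering that controls all ratios together.

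Let $\mathcal O_m=\{\mathbf x:0<x_1<\cdots<x_m\}$. Functions of one variable act on vectors coordinatewise.

DEFINITION 1. For $\mathbf x,\mathbf y\in\mathcal O_m$, write $\mathbf x\preceq\mathbf y$ if

$$1\le\frac{y_1}{x_1}\le\frac{y_2}{x_2}\le\cdots\le\frac{y_m}{x_m}.\tag{7}$$

This relation is transitive, and it is preserved when the last coordinates are dropped. Apart from its first inequality, it is the monotone ratio condition of Marshall, Olkin and Proschan [8].

DEFINITION 2. The class $\mathcal C_m$ consists of the Borel sets $R\subset\mathcal O_m$ such that $\mathbf x\in R$ and $\mathbf x\preceq\mathbf y$ imply $\mathbf y\in R$.

We identify $R$ with the event $\{(X_1,\ldots,X_m)\in R\}$. With this convention, $\mathcal C_i\subset\mathcal C_m$ for $i\le m$.

Our main theorem does not require normality.

THEOREM 1. *Let $F$ be a continuous distribution function with $F(0)=0$ that is strictly increasing on $(0,\infty)$. Let $X_1<\cdots<X_k$ be the order statistics of independent variables $Z_1,\ldots,Z_k$, at least $m$ of which have distribution $F$. Assume that*

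(i) *$\log F(e^z)$ is concave in $z$;*

(ii) *the law of each $Z_j$ has a nondecreasing density with respect to $F$.*

*Let $\mathbf Y_m=(Y_{1,m},\ldots,Y_{m,m})$ be an ordered sample of size $m$ from $F$. Then the two samples can be constructed on one probability space so that*

$$(X_1,\ldots,X_m)\preceq\mathbf Y_m\qquad\text{almost surely.}\tag{8}$$

COROLLARY 1. *In model (1), every $R\in\mathcal C_m$ satisfies*

$$\sup_{\boldsymbol\beta\in H_{0,m}}P_{\boldsymbol\beta}(R)=\sup_{\boldsymbol\beta:\,N=m}P_{\boldsymbol\beta}(R)=P_{\boldsymbol\beta_m}(R).\tag{9}$$

PROOF. We check (i) and (ii) for any number $r$ of degrees of freedom. If $F$ is the $\chi_r^2$ distribution function and $f$ its density, then

$$\frac{F(x)}{xf(x)}=\int_0^1t^{r/2-1}e^{x(1-t)/2}\,dt$$

is strictly increasing in $x$. Hence $\log F(e^z)$ is strictly concave. A noncentral $\chi^2_r$ law is a Poisson mixture of the laws $\chi^2_{r+2K}$, $K\ge0$. Their densities with respect to $F$ are proportional to $x^K$, which gives (ii).

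Theorem 1 now yields $P_{\boldsymbol\beta}(R)\le P(\mathbf Y_m\in R)=P_{\boldsymbol\beta_m}(R)$ on $H_{0,m}$. Conversely, keep $m$ effects at zero and let the others tend to infinity. With probability tending to one, the $m$ smallest $Z_j$ are those of the zero effects. Thus $P_{\boldsymbol\beta}(R)\to P_{\boldsymbol\beta_m}(R)$ for every Borel set $R\subset\mathcal O_m$. □

The proof of Theorem 1 uses three lemmas. The first is a form of Khinchine's representation of monotone densities ([3], Section V.9).

LEMMA 1. *A nondecreasing probability density $g$ on $(0,1)$ is a mixture of the uniform densities on $(a,1)$, $0\le a<1$.*

PROOF. Take $g$ right continuous, and let $\lambda$ be the measure on $[0,1)$ with $\lambda[0,u]=g(u)$. The measure $(1-a)\lambda(da)$ has total mass $\int_0^1g=1$. Mixing the uniform densities with respect to it gives the density $\int_{[0,u]}\lambda(da)=g(u)$. □

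The second lemma is the key step. It removes one variable from the sample by discarding the largest observation, whichever variable produced it, and stretching the rest.

For $0\le a_1\le\cdots\le a_n<1$, let $\mathcal L(a_1,\ldots,a_n)$ be the law of the order statistics of independent variables $V_j$, with $V_j$ uniform on $(a_j,1)$. For $\mathbf u\in\mathcal O_n$ with $0\le a<u_n<1$, define $\Psi_a(\mathbf u)=(v_1,\ldots,v_{n-1})$ by

$$v_i=\begin{cases}u_i,&u_i\le a,\\[2pt] a+\dfrac{1-a}{u_n-a}\,(u_i-a),&u_i>a.\end{cases}\tag{10}$$

LEMMA 2. *For $n\ge2$, we have $(u_1,\ldots,u_{n-1})\preceq\Psi_a(\mathbf u)$. Moreover, if $\mathbf U$ has law $\mathcal L(a_1,\ldots,a_n)$, then $\Psi_{a_n}(\mathbf U)$ has law $\mathcal L(a_1,\ldots,a_{n-1})$.*

PROOF. Put $c=(1-a)/(u_n-a)>1$. Then

$$v_i/u_i=1+(c-1)\max\{0,\,1-a/u_i\},$$

which is at least one and nondecreasing in $i$. This proves the first claim.

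For the second, let $a=a_n$ and let $\mathbf U$ consist of the ordered $V_1,\ldots,V_n$. Note that $U_n\ge V_n>a$. Condition on which of $V_1,\ldots,V_{n-1}$ are at most $a$, and on their values. Suppose that $r$ of these $n-1$ variables exceed $a$. Since every $a_j\le a$, those $r$ variables are conditionally independent and uniform on $(a,1)$. Together with $V_n$ they form a uniform sample of size $r+1$ on $(a,1)$, whose maximum is $U_n$.

Given $U_n$ as well, the other $r$ order statistics of that sample are an ordered uniform sample on $(a,U_n)$. The map (10) turns them into an ordered uniform sample on $(a,1)$, and it leaves the values at most $a$ unchanged. So $\Psi_a(\mathbf U)$ has the same conditional law as the ordered $V_1,\ldots,V_{n-1}$. □

LEMMA 3. *Assume condition* (i). *If $\mathbf u\preceq\mathbf v$ and $v_m<1$, then $F^{-1}(\mathbf u)\preceq F^{-1}(\mathbf v)$. If in addition the concavity in* (i) *is strict and $u_1<v_1$, then $F^{-1}(v_i)/F^{-1}(u_i)$ is strictly increasing in $i$.*

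PROOF. The function $h(s)=\log F^{-1}(e^s)$, $s<0$, is the inverse of an increasing concave function. It is therefore increasing and convex. Put $s_i=\log u_i$ and $\delta_i=\log(v_i/u_i)$, so that $s_i<s_{i+1}$ and $0\le\delta_i\le\delta_{i+1}$. Then

$$0\le h(s_i+\delta_i)-h(s_i)\le h(s_{i+1}+\delta_i)-h(s_{i+1})\le h(s_{i+1}+\delta_{i+1})-h(s_{i+1}).$$

Exponentiating gives (7). Under the additional assumptions $h$ is strictly convex and $\delta_i>0$, so the middle inequality is strict. □

PROOF OF THEOREM 1. By (ii), each $V_j=F(Z_j)$ has a nondecreasing density on $(0,1)$. By Lemma 1 we may construct independent pairs $(A_j,V_j)$ such that, given $A_j$, the variable $V_j$ is uniform on $(A_j,1)$. We take $A_j=0$ whenever $Z_j$ has distribution $F$.

Condition on all the $A_j$, and denote their ordered values by $a_1\le\cdots\le a_k$. Then $a_1=\cdots=a_m=0$, and

$$\mathbf U^{(k)}=(F(X_1),\ldots,F(X_k))$$

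has conditional law $\mathcal L(a_1,\ldots,a_k)$. Define

$$\mathbf U^{(n-1)}=\Psi_{a_n}(\mathbf U^{(n)}),\qquad n=k,k-1,\ldots,m+1.$$

By Lemma 2 and induction, $\mathbf U^{(n)}$ has conditional law $\mathcal L(a_1,\ldots,a_n)$. Hence $\mathbf U^{(m)}$ is an ordered uniform sample on $(0,1)$, conditionally and therefore unconditionally. Lemma 2 and transitivity also give

$$(F(X_1),\ldots,F(X_m))\preceq\mathbf U^{(m)}.$$

Set $\mathbf Y_m=F^{-1}(\mathbf U^{(m)})$ and apply Lemma 3. □

**3. Tests for $H_{0,m}$.** By Corollary 1, the size of a test in $\mathcal C_m$ can be computed from $m$ central $\chi_1^2$ variables. The next theorem shows how large this class is. All functions in it are Borel, and monotonicity is coordinatewise.

THEOREM 2. *The class $\mathcal C_m$ is closed under countable unions and intersections. It contains*

(a) *$\{X_i>g(X_1,\ldots,X_{i-1})\}$, where $1<i\le m$ and $g$ is nondecreasing and positively homogeneous of degree one;*

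(b) *$\{T_L(X_1,\ldots,X_{i-1})<T_R(X_i)\}$, where $1<i\le m$, $T_L$ is nondecreasing, $T_R>0$ and $T_L/T_R$ is scale invariant;*

(c) *$\{\varphi(X_1/S_m,\ldots,X_m/S_m)>d\}$, where $\varphi$ is Schur convex.*

*Consequently (9) holds for all unions and intersections of countably many such regions.*

PROOF. The closure properties are immediate from Definition 2. Let $\mathbf x\preceq\mathbf y$, fix $i$ and put $c=y_i/x_i$. Then $y_j\le cx_j$ for $j\le i$ and $y_j\ge cx_j$ for $j\ge i$.

If $\mathbf x$ lies in a region of type (a) or (b), then so does $c\mathbf x$. Passing from $c\mathbf x$ to $\mathbf y$ leaves coordinate $i$ unchanged and does not increase the earlier coordinates. Hence $\mathbf y$ lies in the region.

For (c), the same inequalities give $\sum_{j\le i}y_j/\sum_{j\le m}y_j\le\sum_{j\le i}x_j/\sum_{j\le m}x_j$ for every $i$. Thus the normalized $\mathbf y$ majorizes the normalized $\mathbf x$, as observed in [8]. □

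A single region of type (b) is the case treated in Theorem 1 of [11]. Type (a) includes $\{W_{n,i}>d\}$ for $n<i$ and $d>0$. It also allows medians, and minima of weighted partial sums like those of [10], in the denominator. Type (c) includes Cochran's and Bartlett's statistics computed from the $m$ smallest squares.

**4. Exact step-up testing procedures.** A step-up rejection region is a union of single-step regions, so Theorem 2 applies to it directly. We first allow arbitrary cutoff points and then turn to (5).

4.1. *The error rate of a general procedure.* Choose any $B_i\in\mathcal C_i$ for $\nu<i\le k$, and let $\tau$ be the first $i$ for which $B_i$ occurs. For $j\le m$, the event $\{\tau\le j\}=B_{\nu+1}\cup\cdots\cup B_j$ belongs to $\mathcal C_m$. Also, $\tau\le N$ is impossible when $N\le\nu$. Corollary 1 therefore gives the following.

THEOREM 3. *For any such procedure and all $\nu<j\le m\le k$,*

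$$\sup_{\boldsymbol\beta\in H_{0,m}}P_{\boldsymbol\beta}(\tau\le j)=\sup_{\boldsymbol\beta:\,N=m}P_{\boldsymbol\beta}(\tau\le j)=P_{\boldsymbol\beta_m}(\tau\le j).\tag{11}$$

*The experimentwise error rate is strongly controlled at $\alpha$ if and only if $P_{\boldsymbol\beta_m}(\tau\le m)\le\alpha$ for $m=\nu+1,\ldots,k$. In particular, (6) holds for every scaling and all cutoff points.*

When $N=m$, the event $\{\tau\le j\}$ says that the number of active effects is overstated by at least $m-j+1$. So (11) gives a sharp bound for every tail probability of the overstatement.

4.2. *The construction of exact cutoff points.* Fix $0<\alpha<1$ and a scaling $(n_i)$. Write $W_i=W_{n_i,i}$, regarded as a function on $\mathcal O_i$. In this section and the next, $F$ is the $\chi_1^2$ distribution function.

Suppose that $d_{\nu+1},\ldots,d_{m-1}\in(1,\infty)$ solve the equations (5) up to index $m-1$. We first show that some error probability is left for step $m$, that is,

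$$p:=P_{\boldsymbol\beta_m}(R_{m-1})<\alpha.\tag{12}$$

For $m=\nu+1$ the region $R_{m-1}$ is empty. For larger $m$, put

$$\phi(\mathbf x)=\max_{\nu<i<m}W_i(\mathbf x)/d_i,$$

so that $R_{m-1}=\{\phi>1\}$. Let $\mathbf Y$ be an ordered sample of size $m-1$ from $F$. Let $T$ be independent of $\mathbf Y$ and distributed as the maximum of $m$ uniform variables on $(0,1)$. Then $\mathbf X=F^{-1}(TF(\mathbf Y))$ is distributed as the first $m-1$ coordinates of $\mathbf Y_m$. By the strict form of Lemma 3, $\phi(\mathbf X)<\phi(\mathbf Y)$ for every value of $(\mathbf Y,T)$ in $\mathcal O_{m-1}\times(0,1)$. Hence

$$\alpha-p\ge P\{\phi(\mathbf X)<1<\phi(\mathbf Y)\}.$$

The event on the right is an open subset of $\mathcal O_{m-1}\times(0,1)$, where $(\mathbf Y,T)$ has a positive density. It suffices to show that it is nonempty. Along the curve $\mathbf Y=(\rho,\rho^2,\ldots,\rho^{m-1})$, $\rho>1$, the value $\phi(\mathbf Y)$ increases strictly and continuously from $\max_i1/d_i<1$ to infinity. It equals one at some $\rho_0$, and there $\phi(\mathbf X)<1$ for $T=1/2$. Taking $T=1/2$ and $\rho$ slightly above $\rho_0$ gives a point of the event. This proves (12).

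Now let

$$q(d)=P_{\boldsymbol\beta_m}(R_{m-1}\cup\{W_m>d\}).$$

This function is continuous, because $W_m$ has no atoms. It equals one for $d\le1$ and tends to $p<\alpha$ as $d\to\infty$. It is also strictly decreasing on $[1,\infty)$. Indeed, for $1\le d<d'$, the open set where $d<W_m<d'$ and $W_i<d_i$ for all $\nu<i<m$ is nonempty: take $x_m=(d+d')/2$ and the other coordinates close to one. So $q(d_m)=\alpha$ has exactly one solution, and it lies in $(1,\infty)$. This completes the induction.

By Theorem 3, each resulting $R_m$ has size exactly $\alpha$. Suppose that a Borel set $R'$ with $R_m\subset R'\subset\mathcal O_m$ also has level $\alpha$. The limit in the proof of Corollary 1 gives $P(\mathbf Y_m\in R')\le\alpha=P(\mathbf Y_m\in R_m)$. Since $\mathbf Y_m$ has a positive density on $\mathcal O_m$, the set $R'\setminus R_m$ is Lebesgue null. We have proved the next theorem.

THEOREM 4. *For all $1\le\nu<k$, all $0<\alpha<1$ and every scaling, in particular fixed and sequential scaling, the equations (5) have a unique solution, and all its entries are finite. The resulting procedure controls the experimentwise error rate in the strong sense, and*

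$$\sup_{\boldsymbol\beta:\,N=m}P_{\boldsymbol\beta}(\tau\le N)=\alpha\qquad\text{for every }m=\nu+1,\ldots,k.\tag{13}$$

*No $R_m$ can be enlarged by a set of positive measure in $\mathcal O_m$ and keep level $\alpha$.*

In particular, $k-\tau+1$ is a lower confidence bound for the number of active effects, with confidence coefficient exactly $1-\alpha$.

REMARK 1. For $m<k$, the procedures of [11] cover their rejection region by events $A_{\nu+1},\ldots,A_m$ and solve $\sum_iP_{\boldsymbol\beta_m}(A_i)=\alpha$. The first two of these events occur together when $X_{\nu+1}/X_\nu$ and $X_{\nu+2}/X_{\nu+1}$ are both large. By (11), the supremum in (13) for those procedures is therefore strictly below $\alpha$ whenever $\nu+2\le m\le k-1$.

4.3. *An example.* Take $k=15$, $\nu=7$ and $\alpha=0.05$. The following numerical values are from Table 1 of [11]. The rows marked [11] are the cutoff points proved valid there. The rows marked (5) are those validated by Theorem 4.

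| $m$ | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|
| Fixed, [11] | 14.9 | 28.0 | 42.0 | 58.5 | 77.5 | 99.1 | 124.1 | 123.4 |
| Fixed, (5) | 14.9 | 26.5 | 38.4 | 52.2 | 67.7 | 85.0 | 104.5 | 126.3 |
| Sequential, [11] | 14.9 | 16.7 | 16.3 | 15.7 | 15.2 | 14.8 | 14.5 | 13.9 |
| Sequential, (5) | 14.9 | 16.4 | 16.0 | 15.5 | 15.1 | 14.6 | 14.3 | 14.0 |

At the intermediate steps the cutoff points fall by 5 to 16 percent for fixed scaling, and by up to 2 percent for sequential scaling. At the last step the procedures of [11] spend the error probability they saved earlier, so their final cutoff points are slightly smaller.

**5. Errors of identification.** A procedure may avoid overstating the number of active effects and still name the wrong ones. Define

$$e(\boldsymbol\beta)=P_{\boldsymbol\beta}(\text{some effect with }\beta_j=0\text{ is declared active}).$$

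This is the familywise error rate for the individual hypotheses $\beta_j=0$. It is at least $P_{\boldsymbol\beta}(\tau\le N)$, so neither Theorem 4 nor the results of [11] bound it. We consider sequential scaling, the version recommended in [11].

THEOREM 5. *Use sequential scaling with the cutoff points (5).*

(a) *If $\alpha\le(k+1)^{-3k}$, then $\sup_{\boldsymbol\beta\in\mathbb R^k}e(\boldsymbol\beta)=\alpha$.*

(b) *For every fixed $0<\alpha<1$, $\sup_{\boldsymbol\beta:\,N\ge\nu}e(\boldsymbol\beta)\to\alpha$ as $\nu\to\infty$ with $k/\nu$ bounded.*

Since $e(\mathbf 0)=\alpha$ by (5), only upper bounds are needed. Write $\bar F=1-F$, and let $\chi_i^2$ also denote a variable with that distribution.

LEMMA 4. *For $x,y\ge0$, we have $\bar F(x)\bar F(y)\le\bar F(x+y)\le\bar F(x)e^{-y/2}$.*

PROOF. The ratio $\bar F(x)/f(x)=\int_0^\infty(1+u/x)^{-1/2}e^{-u/2}\,du$ is increasing in $x$ and at most 2. So the hazard rate is decreasing and at least $1/2$. Integrate it over $(x,x+y)$. □

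PROOF OF THEOREM 5(a). Put $\kappa_i=d_{i+1}/i$ for $\nu\le i<k$. Step $i+1$ rejects when $X_{i+1}>\kappa_iS_i$. In a null sample of size $i+1$, this inequality holds if a specified variable exceeds $\kappa_i$ times the sum of the others. By (5) and Lemma 4,

$$\alpha\ge E\bar F(\kappa_i\chi_i^2)\ge\{E\bar F(\kappa_i\chi_1^2)\}^i=\Big\{\frac2\pi\arcsin\frac1{\sqrt{1+\kappa_i}}\Big\}^i\ge\Big\{\frac{2}{\pi\sqrt{1+\kappa_i}}\Big\}^i.$$

The assumption on $\alpha$ and $k\ge2$ therefore give

$$1+\kappa_i\ge4\pi^{-2}(k+1)^6\ge(k+1)^5.\tag{14}$$

In particular $\kappa_i\ge1$. Put $\theta=(k+1)^{-5}$.

Condition on the indices in the Poisson mixture. The $Z_j$ are then independent $\chi^2_{1+2K_j}$ variables, with $K_j=0$ for every zero effect. Let $I_0=\{j:K_j=0\}$, let $m=|I_0|$, and let $I_1$ be the complement of $I_0$. It suffices to prove $P(G)\le\alpha$, where $G$ is the event that some index in $I_0$ is declared active. If $I_1$ is empty, this is (5). Otherwise let $K=\min_{j\in I_1}K_j\ge1$, attained at $j_0$.

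Let $D$ be the set of indices not declared active. On $G$ we have $\nu\le|D|<k$ and

$$Z_j>\kappa_{|D|}\sum_{l\in D}Z_l\qquad\text{for all }j\notin D.\tag{15}$$

Split $G$ into $G_0=G\cap\{D\subset I_0\}$ and $G_1=G\setminus G_0$.

*The event $G_1$.* Here $D=I\cup J$ with $I\subsetneq I_0$ and $\emptyset\ne J\subset I_1$. Fix such a pair with $i=|I|+|J|\ge\nu$, and put $r=m-|I|\ge1$ and $K_J=\sum_{j\in J}K_j$. The sum of the $Z_l$ over $I\cup J$ is distributed as the sum of independent $\chi_i^2$ and $\chi^2_{2K_J}$ variables. Apply (15) only to $j\in I_0\setminus I$. Lemma 4 and (14) give

$$P(D=I\cup J)\le(1+\kappa_i)^{-K_J}E[\bar F(\kappa_i\chi_i^2)^r]\le\theta^{K|J|}E[\bar F(\kappa_i\chi_i^2)^r].$$

In a null sample of size $i+r\le k$, the last expectation is the probability that each of $r$ specified variables exceeds $\kappa_i$ times the sum of the other $i$. Since $\kappa_i\ge1$, the $\binom{i+r}{r}$ events of this kind are disjoint, and each implies $R_{i+r}$. So the expectation is at most $\alpha/\binom{i+r}r$. For given $J$ and $r$ there are $\binom mr\le\binom{i+r}r$ choices of $I$. Summing over $r$ and $J$,

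$$P(G_1)\le m\alpha\{(1+\theta^K)^{k-m}-1\}\le2m(k-m)\theta^K\alpha\le(k+1)^{-3K}\alpha.\tag{16}$$

The middle inequality uses $(1+x)^n-1\le2nx$ for $0\le nx\le1$.

*The event $G_0$.* If $m\le\nu$, this event is empty and (16) finishes the proof. Let $m>\nu$, and run steps $\nu+1,\ldots,m$ of the procedure on the variables indexed by $I_0$ alone. Let $D_0$ be the set it does not declare active. By (5), $P(D_0\ne I_0)=\alpha$. When $D_0\ne I_0$, put $b=\kappa_{|D_0|}\sum_{l\in D_0}Z_l$. On $G_0$, the two runs share their first $|D|$ order statistics, and (15) shows that $D_0=D$. Hence

$$G_0\subset\{D_0\ne I_0,\ Z_{j_0}>b\}.$$

Fix $I\subsetneq I_0$ with $i=|I|\ge\nu$. Because $\kappa_i\ge1$, the event $\{D_0=I\}$ is the intersection of two events. The first is that the variables in $I$, taken alone, produce no rejection. The second is that all variables in $I_0\setminus I$ exceed $\kappa_i\sum_{l\in I}Z_l$. The first depends only on the proportions $Z_j/\sum_{l\in I}Z_l$, $j\in I$, which are independent of the sum. So, given $D_0=I$, the density of $b$ is proportional to

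$$t^{i/2-1}e^{-t/(2\kappa_i)}\bar F(t)^{m-i}.$$

The ratio of this function to $t^{-1/2}e^{-t/2}\bar F(t)^{k-1}$ is nondecreasing. Thus $b$ is conditionally stochastically larger than the minimum of $k$ independent $\chi_1^2$ variables. Since $Z_{j_0}$ is independent of $(D_0,b)$, Lemma 4 gives

$$P(Z_{j_0}\le b\mid D_0=I)\ge E[\bar F(\chi^2_{2K+1})^k]\ge\{E[\bar F(\chi_1^2)^k]\}^{2K+1}=(k+1)^{-2K-1}.$$

As $2K+1\le3K$, it follows that $P(G_0)\le\alpha\{1-(k+1)^{-3K}\}$. Adding (16) gives $P(G)\le\alpha$. □

PROOF OF THEOREM 5(b). Let $k\le C\nu$ and fix $0<\epsilon<1$. Put $\lambda=-\log(1-\alpha)$, and for large $i$ define $t_i$ by $i\bar F(t_i)=\lambda$. From $\bar F(t)\sim(2/\pi t)^{1/2}e^{-t/2}$ we obtain $t_i\sim2\log i$ and

$$i\bar F(t_i-s)\to\lambda e^{s/2}\qquad\text{for each fixed }s.\tag{17}$$

Under $\boldsymbol\beta_i$ we have $W_{i-1,i}\ge X_i/\bar X_i=X_i+o_P(1)$, because $X_i=O_P(\log i)$ and $\bar X_i=1+O_P(i^{-1/2})$. By (17),

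$$\liminf_{i\to\infty} P_{\boldsymbol\beta_i}(W_{i-1,i}>t_i-\epsilon)\ge1-\exp(-\lambda e^{\epsilon/4})>\alpha.$$

On the other hand, $P_{\boldsymbol\beta_i}(W_{i-1,i}>d_i)\le\alpha$ by (5). So $d_i>t_i-\epsilon>\log\nu$ for all $i>\nu$ once $\nu$ is large.

Choose $c>0$ with $F(2c)=1/(4C)$, and fix $0<\gamma<\min(1/2,c/4)$. Let $L$ be the number of $Z_j$ not exceeding $\xi=c\log\nu$. We claim that, with probability tending to one uniformly over $N\ge\nu$,

$$\bar X_\nu\ge c,\qquad L\ge(1-\epsilon)N,\qquad\bar X_L\ge1-\nu^{-\gamma}.\tag{18}$$

The number of $Z_j\le2c$ has mean and variance at most $\nu/4$, so the first statement follows from Chebyshev's inequality. The second follows from Markov's inequality, since $\bar F(\xi)\to0$. For the third, condition on the set $\{j:Z_j\le\xi\}$. The variables in it are independent. By the monotone likelihood ratio, each is stochastically larger than a $\chi_1^2$ variable conditioned to be at most $\xi$. That law has mean $1-O(e^{-\xi/4})$ and second moment at most 3. Chebyshev's inequality for a sample of size $L\ge(1-\epsilon)\nu$ from it gives the third statement.

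Suppose that (18) holds and $\tau\le k$. Then $X_\tau>d_\tau\bar X_\nu>\xi$, so $\tau-1\ge L$. With $n=\lceil(1-\epsilon)N\rceil$, it follows for large $\nu$ that

$$X_\tau>d_\tau\bar X_L\ge(t_n-\epsilon)(1-\nu^{-\gamma})\ge t_n-2\epsilon.$$

A zero effect can then be declared active only if one of the $N$ central variables exceeds $t_n-2\epsilon$. By (17),

$$\limsup_{\nu\to\infty}\ \sup_{\boldsymbol\beta:\,N\ge\nu}e(\boldsymbol\beta)\le1-\exp\{-\lambda e^{\epsilon}/(1-\epsilon)\}.$$

Let $\epsilon\downarrow0$. □

**6. Discussion.** The configuration $\boldsymbol\beta_m$ is least favorable for all ratios among the $m$ smallest squared estimates jointly. Step-up tests of (2) can therefore be calibrated from null samples alone, with no allowance for the union over steps.

The upper bounds in Theorem 3 use only conditions (i) and (ii) of Theorem 1. The proof of Corollary 1 verifies these for sums of squares with any common number of degrees of freedom, which covers multilevel orthogonal designs. They also hold for chi-squared samples in which some observations have an inflated scale.

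Nearly saturated designs are covered as well. Suppose that an independent error sum of squares $Q$ with $q$ degrees of freedom is available. For fixed $Q$, $d_i>0$ and $n_i<i$, the region

$$\{X_i>d_i(Q+S_{n_i})/(q+n_i)\}$$

belongs to $\mathcal C_i$, because the factor $c$ in the proof of Theorem 2 is at least one. Conditioning on $Q$ shows that Theorem 3 holds for these pooled statistics.

Theorems 3 and 4 hold for every level and every design size, but Theorem 5 is only a partial answer for errors of identification. The bound on $\alpha$ in part (a) is far below the levels used in practice, and part (b) is asymptotic. We have not proved that $e(\boldsymbol\beta)\le\alpha$ for a fixed design at a conventional level, under either scaling.
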